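\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\sB}{\mathscr B}
\newcommand{\hO}{\widehat{\mathscr O}}
\newcommand{\BJ}{\mathbb B_J}
\newcommand{\tS}{\widetilde S}
\newcommand{\tU}{\widetilde U}
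\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\sot}{\otimes^{L,\square}_{\Qp}}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the cohomological bound for the locally analytic Jacquet--Langlands functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao showed that a complete unitary pro-\'etale local system on a
$d$-dimensional affinoid has no cohomology above degree $d$, even after
tensoring with $\hO$ or $\BJ$, and deduced that the Jacquet--Langlands
complexes of Banach and LB representations of $\mathrm{GL}_n(F)$ lie in
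$D^{[0,2(n-1)]}$. We give a short proof of both theorems. They rest on the
Artin--Grothendieck vanishing theorem of Gabber--Zavyalov, whose $p$-torsion
case we reprove with Newton's method in place of their partial algebraization
theorem. The passage to Banach and period coefficients uses one projective
resolution and the open mapping theorem in place of computations in almost
mathematics.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix an integer $n\geq2$ and two finite extensions $F,E$ of $\Qp$. Write
$G=\mathrm{GL}_n(F)$, $C=\widehat{\overline F}$ and $X=\mathbb P^{n-1}_C$, and
write $D$ for the division algebra with centre $F$ and invariant $1/n$. The
Gross--Hopkins period map makes the Lubin--Tate space $\cM$ of infinite level
into a pro-\'etale $G$-torsor over $X$, equivariant for $D^\times$. A
continuous $E$-representation $\Pi$ of $G$ therefore defines a sheaf $\cF_\Pi$
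on $X_{\proet}$, and complexes
\[
 \JL_{\sB}(\Pi)=R\Gamma_{\proet}(X,\cF_\Pi\sot\sB),\qquad
 \sB\in\{\Qp,\hO,\BJ\}.
\]

The construction is due to Scholze \cite{Sch18}, who proved vanishing above
degree $2(n-1)$ for admissible torsion representations. Dospinescu and
Rodr\'iguez Camargo \cite{DRC} studied it for locally analytic representations.
Xiao \cite[Theorems~0.1 and~0.2]{Xiao} recently proved the following local
theorem, and used it to remove admissibility and unitarity from the bound.

\begin{theorem}[Theorem~\ref{thm:local}]\label{intro:local}
On a connected $C$-affinoid $S$ of dimension $d$, possibly singular, every
complete unitary pro-\'etale local system $\cF$ with lattice $\cF^+$ satisfies
\[
 R\Gamma_{\proet}(S,\cF^+),\ R\Gamma_{\proet}(S,\cF\sot\sB)\in D^{[0,d]}.
\]
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:global}]
If $\Pi$ is a Banach or LB representation of $G$, then
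$\JL_{\sB}(\Pi)\in D^{[0,2(n-1)]}(\Rep^\square_E(D^\times))$.
\end{theorem}

Our purpose is to simplify the proof. There are three changes.

\begin{enumerate}[leftmargin=*]
\item For $\cF^+=\Zp$, Theorem~\ref{intro:local} gives $H^i_{\et}(S,\Fp)=0$ for
$i>d$. For singular $S$ this was left open by Bhatt--Mathew
\cite[Remark~7.4]{BM} and settled by Gabber--Zavyalov \cite{GZ}, whom Xiao
quotes. They algebraize an affinoid in one direction, using a generically
\'etale Noether normalization, non-noetherian Elkik approximation, adhesive
rings and formal gluing. But by induction on $d$, cohomology above degree $d$
depends only on the generic stalk of a sheaf. So it suffices to algebraize one
polynomial, and Newton's method does this (Lemma~\ref{lem:newton}).

\item In \cite{Xiao} each coefficient sheaf is given a lattice stable under
monodromy, and the bound is lifted from its reductions through a derived limit.
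We instead truncate the bar resolution of $\pi_1(S)$ once. This gives a
criterion that involves only the restriction of a sheaf to the universal cover
(Proposition~\ref{prop:criterion}). It applies to all the coefficients, and an
LB representation needs neither stable lattices nor stable Banach stages.

\item On the universal cover, $\cF\hot\sB$ is the sheaf of null families in
$\sB$. For $\hO$ and $\BJ$ its acyclicity follows from that of $\sB$ by the
open mapping theorem (Lemma~\ref{lem:cover}). This replaces the almost
computations with integral models of these two sheaves in \cite[\S1]{Xiao}.
\end{enumerate}

\paragraph{Relation to earlier work}
The use of the universal cover and of Scholze's $K(\pi,1)$ theorem is taken
from \cite{Xiao}, as are the trivialization of $\cF^+$ on that cover and the
case $\sB=\Qp$ of Lemma~\ref{lem:cover}. The strategy of
Proposition~\ref{prop:artin} is that of \cite{GZ}: make one variable algebraic
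by means of a Weierstrass polynomial, apply the Fujiwara--Gabber theorem, and
study curves over a smaller Tate algebra. The affine Lefschetz theorem was
already applied to affinoids by Hansen \cite{Han}. Combining Newton's method
with Weierstrass division by the square of a Jacobian is a device from Artin's
approximation theorem \cite{Art}. The finite resolution goes back to Brumer
\cite{Bru}, and the resulting equality of profinite and solid cohomological
dimension appears in \cite{CGMW}. We do not revisit the separate results of
\cite{Xiao} on principal series and on compatibilities of $\JL_{\sB}$.

\paragraph{Outline of paper}
Section~\ref{sec:local} proves the local theorem, starting with torsion
coefficients. The general theorems we quote are stated where they are first
needed. Section~\ref{sec:global} deduces the bound for $\JL_{\sB}$.

\paragraph{AI disclosure}
This paper was written by Claude, an AI system.

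\section{Cohomological amplitude on affinoids}\label{sec:local}

In this section $C$ is any complete algebraically closed extension of $\Qp$,
and $S=\Spa(A,A^\circ)$ is a connected $C$-affinoid of dimension $d$. We use
the pro-\'etale site of \cite{Sch13}. The letter $Z$ always denotes a profinite
set, and the condensed structure on $R\Gamma_{\proet}(S,\cG)$ is
$Z\mapsto R\Gamma_{\proet}(S\times Z,\cG)$. For a topological module $V$, the
sheaf $W\mapsto\Cont(|W|,V)$ is written $\underline V$. As sheaves, $\Zp$ and
$\Qp$ mean $\underline{\Zp}$ and $\underline{\Qp}$.

\begin{definition}[\cite{Xiao}]
A sheaf $\cF$ of $\Qp$-vector spaces on $S_{\proet}$ is a \emph{complete
unitary pro-\'etale local system}, with \emph{lattice} $\cF^+\subset\cF$, if
$\cF=\cF^+[1/p]$, if $\cF^+\simeq R\varprojlim_s\cF^+/p^s$, and if every
$\cF^+/p^s$ is the pullback of a filtered colimit of finite
$\mathbb Z/p^s$-local systems on $S_{\et}$.
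\end{definition}

Let $J=[r_0,r_1]\subset(0,\infty)$ have rational endpoints, and let
$\rho\in C^\flat$ be a pseudo-uniformizer with chosen roots. Recall that
$\BJ=\mathbb A_J[1/p]$, where $\mathbb A_J$ is the $p$-adic completion of
$\mathbb A_{\inf}[\,p/[\rho^{1/r_1}],[\rho^{1/r_0}]/p\,]$. For
$\sB=\Qp,\hO,\BJ$ put $\sB^+=\Zp,\hO^+,\mathbb A_J$ respectively. This sheaf is
$p$-torsion-free and equal to $\varprojlim_s\sB^+/p^s$. The completed tensor
product is
\[
 \cF\hot\sB=\Bigl(\varprojlim_s\,\cF^+/p^s\otimes\sB^+/p^s\Bigr)[1/p].
\]
(For $\BJ$, \cite{Xiao} uses the powers of $[\rho^{1/r_1}]$, which give a
cofinal filtration.) The solid tensor product $\cF\sot\sB$ is computed locally.
Where $\cF\cong\underline V$, it is the sheaf associated with
$W\mapsto V\sot\sB(W)$ on affinoid perfectoid $W$. It commutes with filtered
colimits.

\begin{maintheorem}\label{thm:local}
Let $\cF$ be a complete unitary pro-\'etale local system on $S$ with lattice
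$\cF^+$, and let $\sB\in\{\Qp,\hO,\BJ\}$. Then $\cF\hot\sB\simeq\cF\sot\sB$,
and
\[
 R\Gamma_{\proet}(S,\cF^+)\quad\text{and}\quad R\Gamma_{\proet}(S,\cF\hot\sB)
\]
are represented by complexes of solid modules in degrees $[0,d]$.
\end{maintheorem}

\subsection{Torsion vanishing}

Let $T$ be the Tate algebra over $C$ in $d\geq1$ variables, with unit ball
$T^\circ$.

\begin{lemma}\label{lem:newton}
Let $P\in T^\circ[y]$ be monic with discriminant $\Delta\neq0$. After a change
of variables we have $T=R\langle t\rangle$, where $R$ is a Tate algebra in
$d-1$ variables, and
\[
 T[y]/(P)\cong T[y]/(Q)
\]
as $T$-algebras, for some monic $Q\in R[t][y]$.
\end{lemma}

\begin{proof}
Choose the variables so that $\Delta^2$ is distinguished in $t$. Weierstrass
preparation and division \cite[\S5.2]{BGR} give $\Delta^2=u\omega$, with
$u\in T^\times$, $\omega\in R[t]$ and $T=R[t]+\omega T$. Since $R[t]$ is dense
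and $puT^\circ$ is open, we also have $T=R[t]+puT^\circ$. Substituting the
second equality into the first,
\[
 T=R[t]+p\Delta^2T^\circ .
\]
So there is $H\in T^\circ[y]$ of degree less than $\deg P$ such that
$Q=P+p\Delta^2H$ lies in $R[t][y]$.

The ring $B=T^\circ[y]/(P)$ is finite free over $T^\circ$, hence $p$-adically
complete. Let $\alpha\in B$ be the class of $y$. As $\Delta$ lies in the ideal
$(P,P')$, we can write $\Delta=eP'(\alpha)$ with $e\in B$. Taylor expansion
gives
\[
 Q(\alpha+p\Delta ez)=p\Delta^2\bigl(z+H(\alpha)+p\,g(z)\bigr)
 \qquad\text{for some }g\in B[z].
\]
The map $z\mapsto-H(\alpha)-p\,g(z)$ is a contraction of $B$. Its fixed point
yields a root $\beta\in\alpha+pB$ of $Q$. The homomorphism
$T^\circ[y]/(Q)\to B$, $y\mapsto\beta$, has matrix congruent to the identity
modulo $p$ in the monomial bases. It is therefore an isomorphism.
\end{proof}

We use two standard theorems on the \'etale cohomology of schemes.

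\begin{description}[leftmargin=1.5em]
\item[Fujiwara--Gabber] \cite[Theorem~6.11]{BM}. Let $B$ be a ring that is
henselian along $(p)$, with $p$-adic completion $\widehat B$. Pullback from
$\Spec B[1/p]$ to $\Spec\widehat B[1/p]$ preserves the cohomology of every
torsion sheaf.

\item[Affine Lefschetz] \cite[XIX, 6.1]{SGA4},
\cite[Th\'eor\`eme~1.1.2]{PS}. Let $f\colon Y\to\Spec R$ be affine and of
finite type with fibres of dimension at most $r$, and let $\cG$ be a
constructible $\Fp$-sheaf on $Y$. Here $R$ is a Tate algebra over $C$, so it is
excellent of characteristic $0$, with dimension function
$x\mapsto\dim\overline{\{x\}}$. Then $R^bf_*\cG$ is supported in dimension at
most $\dim R+r-b$.
\end{description}

A sheaf is \emph{supported in dimension at most $e$} if its stalks vanish at
all $x$ with $\dim\overline{\{x\}}>e$.

\begin{proposition}[Gabber--Zavyalov]\label{prop:artin}
For every $C$-affinoid algebra $A$ and every \'etale $\Fp$-sheaf $\cG$ on
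$\Spec A$, we have $H^i_{\et}(\Spec A,\cG)=0$ for $i>\dim A$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim A$, the case $d=0$ being clear. A sheaf is the
filtered union of its constructible subsheaves, and quotients of affinoid
algebras are affinoid. So the induction hypothesis gives:
\begin{enumerate}
\item[$(*)$] on the spectrum of an affinoid algebra, an $\Fp$-sheaf supported
in dimension at most $e<d$ has no cohomology above degree $e$.
\end{enumerate}
By Noether normalization and exactness of finite pushforward, we may take
$A=T$. We may also take $\cG$ constructible. Fix $i>d$ and put $k=\Frac T$.

\emph{Step 1: only the generic stalk matters.} For a dense open immersion $j$
into $\Spec T$, the cokernel of $j_!j^*\cG\hookrightarrow\cG$ has no cohomology
in degrees $i-1$ and $i$, by $(*)$. Thus $H^i(\cG)=H^i(j_!j^*\cG)$. Morphisms
between generic stalks of constructible sheaves, and identities between such
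morphisms, spread out to a dense open. Hence we may replace $\cG$ by any
constructible sheaf whose generic stalk has that of $\cG$ as a direct summand.

\emph{Step 2: we may assume that $\cG$ comes from $\Spec R[t]$.} The generic
stalk $N$ of $\cG$ is a representation of $\Sigma=\Gal(L/k)$ for some finite
Galois extension $L/k$. After scaling, a primitive element of $L$ has minimal
polynomial $P\in T^\circ[y]$. By Lemma~\ref{lem:newton}, $L$ is the splitting
field over $k$ of some $Q\in R[t][y]$. Let $L_0\subset L$ be the splitting
field of $Q$ over $k_0=\Frac R[t]$. Since $L=kL_0$, restriction embeds $\Sigma$
in $\Sigma_0=\Gal(L_0/k_0)$. Choose a constructible sheaf on $\Spec R[t]$ with
generic stalk $\Ind_\Sigma^{\Sigma_0}N$. As a $\Sigma$-module, this stalk has
$N$ as a direct summand, so Step~1 applies. From now on $\cG$ denotes this
sheaf and its pullbacks.

\emph{Step 3: curves over $R$.} The henselization of $R^\circ[t]$ along $(p)$
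is a filtered colimit of \'etale $R^\circ[t]$-algebras, and its completion is
$T^\circ$. By Fujiwara--Gabber,
\[
 H^i_{\et}(\Spec T,\cG)=\varinjlim_Y H^i_{\et}(Y,\cG)
\]
for a system of affine schemes $Y$ \'etale over $\Spec R[t]$. Let
$f\colon Y\to\Spec R$ be the projection. By affine Lefschetz, $R^bf_*\cG$ is
supported in dimension at most $\min(d-b,d-1)$. Then $(*)$ gives
$H^a_{\et}(\Spec R,R^bf_*\cG)=0$ for $a+b>d$, and the Leray spectral sequence
gives $H^i_{\et}(Y,\cG)=0$.
\end{proof}

\subsection{The fundamental group and a vanishing criterion}

Let $\tS\to S$ be the universal pro-finite-\'etale cover, with Galois group
$\Gamma=\pi_1^{\et}(S)=\pi_1^{\et}(\Spec A)$. We use the following result of
Scholze.

\begin{description}[leftmargin=1.5em]
\item[The $K(\pi,1)$ theorem] \cite[Theorem~4.9 and its proof]{Sch13}. The
object $\tS$ is affinoid perfectoid. For every finite $p$-primary
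$\Gamma$-module $N$, the natural map $H^i(\Gamma,N)\to H^i_{\et}(S,N)$ is
bijective for all $i$.
\end{description}

This map factors through $H^i_{\et}(\Spec A,N)$. Hence
Proposition~\ref{prop:artin} and d\'evissage give
\begin{equation}\label{eq:cd}
 H^{d+1}(\Gamma,N)=0\qquad\text{for every finite $p$-primary $\Gamma$-module }N.
\end{equation}
No comparison theorem between algebraic and analytic cohomology is needed here.

\begin{proposition}\label{prop:criterion}
Let $\cG$ be a sheaf of $\Zp$-modules on $S_{\proet}$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $H^i_{\proet}(\tS\times Z,\cG)=0$ for all $i>0$ and all $Z$;
\item the functor $M\colon Z\mapsto\cG(\tS\times Z)$ is a solid $\Zp$-module.
\end{enumerate}
Then there is a complex $K^\bullet$ of solid $\Zp$-modules in degrees $[0,d]$
such that $R\Gamma_{\proet}(S\times Z,\cG)\simeq K^\bullet(Z)$, naturally in
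$Z$.
\end{proposition}

\begin{proof}
Let $P_q=\Zp[[\Gamma^{q+1}]]$ be the terms of the bar resolution of $\Zp$ by
projective profinite $\Zp[[\Gamma]]$-modules. The action of $\Gamma$ on $\tS$
induces one on $M$. Since $\Zp[[Z]]$ is the free solid $\Zp$-module on $Z$,
condition (ii) gives
\[
 \underline{\mathrm{Hom}}_\Gamma(P_q,M)(Z)=M(\Gamma^q\times Z)
 =\cG(\tS\times\Gamma^q\times Z).
\]
As $q$ varies, this is the \v Cech complex of the $\Gamma$-torsor
$\tS\times Z\to S\times Z$. By (i) it computes
$R\Gamma_{\proet}(S\times Z,\cG)$.

Put $P'_d=\coker(P_{d+1}\to P_d)$. For finite $N$ we have
$\operatorname{Ext}^1_{\Zp[[\Gamma]]}(P'_d,N)=H^{d+1}(\Gamma,N)=0$ by
\eqref{eq:cd}. A profinite module with this property is projective
(\cite[\S3]{Bru}, \cite[\S5.2]{NSW}). So
$P'_\bullet=(P'_d\to P_{d-1}\to\dots\to P_0)$ is a second projective resolution
of $\Zp$, and is homotopy equivalent to $P_\bullet$ by continuous
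$\Gamma$-linear maps. Take
$K^\bullet=\underline{\mathrm{Hom}}_\Gamma(P'_\bullet,M)$.
\end{proof}

\subsection{Computation on the universal cover}

We recall the basic properties of $\sB$ and of Banach spaces.

\begin{description}[leftmargin=1.5em]
\item[Perfectoid acyclicity] \cite[\S4]{Sch13},
\cite[Proposition~4.7 and Corollary~4.10]{Bos}; see also
\cite[\S\S5.3, 9.3]{KL}. The affinoid perfectoid objects $W$ form a basis of
$S_{\proet}$, stable under fibre products and under $W\mapsto W\times Z$. The
space $\sB(W)$ is Banach with unit ball $\sB^+(W)$, and
$\sB(W\times Z)=\Cont(Z,\sB(W))$. If $\sB$ is $\hO$ or $\BJ$, then
$H^i_{\proet}(W,\sB)=0$ for $i>0$.

\item[Banach tensor products] \cite[\S3]{RJRC}, \cite[Appendix~A]{Bos}. Banach
spaces over $\Qp$ are solid and flat, and $V\sot N=V\hot N$ for any two of
them.
\end{description}

Write $c_0(I,N)$ for the space of families in $N$, indexed by $I$, that tend to
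$0$. Every $\Qp$-Banach space $V$ is isomorphic to some $c_0(I,\Qp)$
\cite[\S10]{Schn}, and then $V\hot N=c_0(I,N)$.

\begin{lemma}\label{lem:cover}
Let $\Lambda=c_0(I,\Zp)$ and $V=\Lambda[1/p]$. The presheaf
$W\mapsto V\hot\sB(W)$ on affinoid perfectoid objects is a sheaf, and hence is
equal to $\underline V\sot\sB$. This sheaf and $\underline\Lambda$ satisfy
\textup{(i)} and \textup{(ii)} of Proposition~\ref{prop:criterion}.
\end{lemma}

\begin{proof}
The functor $c_0(I,-)$ commutes with $\Cont(Z,-)$, and $\tS$ is connected. So
the sections on $\tS\times Z$ are $\Cont(Z,V\hot\sB(\tS))$ and
$\Cont(Z,\Lambda)$ respectively. This gives (ii).

Let $\sB$ be $\hO$ or $\BJ$. For a finite covering of an affinoid perfectoid by
affinoid perfectoids, the augmented \v Cech complex of $\sB$ is an exact
complex of Banach spaces. By the open mapping theorem, a family of cocycles
tending to $0$ is the coboundary of a family tending to $0$. So the complex
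stays exact after applying $c_0(I,-)$. Our presheaf is therefore a sheaf with
no higher \v Cech cohomology on this basis. By Cartan's criterion
\cite[Tag~03F9]{Stacks} it is acyclic on every affinoid perfectoid, and in
particular on $\tS\times Z$.

If $\sB=\Qp$, the presheaf is the sheaf $\underline V=\underline\Lambda[1/p]$.
Cohomology of the coherent object $\tS\times Z$ commutes with filtered
colimits, so it remains to prove (i) for
$\underline\Lambda=\varprojlim_s\underline{\Lambda/p^s}$. Consider the objects
$\tU\times Z$, where $U$ is a connected affinoid \'etale over $S$ and $\tU$ is
its universal cover. They form a basis, because a pro-finite-\'etale object
over $U$ takes this form after pullback to $\tU$. The $K(\pi,1)$ theorem and
passage to the limit \cite[Lemma~3.16]{Sch13} give
\[
 R\Gamma_{\proet}(\tU\times Z,\underline{\Lambda/p^s})=\Cont(Z,\Lambda/p^s)[0],
\]
with surjective transition maps in $s$. A tower of sheaves that is acyclic on a
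basis, with surjective transition maps there, has a limit that is acyclic on
that basis \cite[Lemma~3.18]{Sch13}. This proves (i).
\end{proof}

\subsection{The affinoid bound}

\begin{corollary}\label{cor:ind}
Let $\cF$ be a sheaf of $\Qp$-modules on $S_{\proet}$ such that
$\cF|_{\tS}\cong\varinjlim_m\underline{V_m}$ for a filtered system of Banach
spaces $V_m$. Then the conclusion of Proposition~\ref{prop:criterion} holds for
$\cF\sot\sB$.
\end{corollary}

\begin{proof}
Conditions (i) and (ii) depend only on the restriction of a sheaf to $\tS$, and
they pass to filtered colimits. They hold for each $\underline{V_m}\sot\sB$ by
Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Finite local systems become constant on the connected object $\tS$. Hence
$\cF^+/p^s$ restricts to a constant sheaf $\underline{\Lambda_s}$. As $\cF^+$
is torsion-free, the sequences
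\[
 0\longrightarrow\Lambda_r\xrightarrow{\ p^s\ }\Lambda_{r+s}
 \longrightarrow\Lambda_s\longrightarrow0
\]
are exact. So $\Lambda=\varprojlim_s\Lambda_s$ is torsion-free with
$\Lambda/p^s=\Lambda_s$, and lifting a basis of $\Lambda_1$ gives
$\Lambda\cong c_0(I,\Zp)$. By completeness, $\cF^+|_{\tS}=\underline\Lambda$
and $\cF|_{\tS}=\underline V$, where $V=\Lambda[1/p]$. The bound for $\cF^+$
now follows from Lemma~\ref{lem:cover} and Proposition~\ref{prop:criterion},
and the bound for $\cF\sot\sB$ from Corollary~\ref{cor:ind}.

It remains to compare the two tensor products. For $W\to\tS$ affinoid
perfectoid,
\[
 (\cF\hot\sB)(W)=\Bigl(\varprojlim_s\bigoplus_I(\sB^+/p^s)(W)\Bigr)[1/p].
\]
An element of the limit is a family in $\sB^+(W)$, indexed by $I$, such that
for each $s$ all but finitely many members lie in the kernel $p^s\sB^+(W)$ of
$\sB^+(W)\to(\sB^+/p^s)(W)$. Thus
\[
 (\cF\hot\sB)(W)=c_0(I,\sB(W))=(\cF\sot\sB)(W).
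\]
This identification is continuous and is the identity on the dense image of
$\cF(W)\otimes\sB(W)$. It is therefore independent of the map $W\to\tS$, and
descends to $S$.
\end{proof}

\section{Cohomological amplitude of the Jacquet--Langlands complexes}
\label{sec:global}

We return to the notation of the introduction. The sheaf $\cF_\Pi$ sends
$W\in X_{\proet}$ to the space of continuous maps
$f\colon|W\times_X\cM|\to\Pi$ with $f(xg)=g^{-1}f(x)$ for all $g\in G$.

As in \cite{Xiao}, an \emph{LB representation} is a continuous representation
on a Hausdorff space $\Pi=\varinjlim_{m\geq1}V_m$, where the $V_m$ are Banach
spaces with injective transition maps, such that
\begin{equation}\label{eq:LB}
 \Cont(Z,\Pi)=\varinjlim_m\Cont(Z,V_m)\qquad\text{for all profinite }Z.
\end{equation}
The group is not required to preserve any $V_m$. Banach representations are
examples. So are representations of compact type, which include the admissible
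locally analytic ones: a compact subset of such a space is bounded in some
$V_m$ \cite[\S16]{Schn}, and hence compact in $V_{m+1}$.

\begin{theorem}\label{thm:global}
For every LB representation $\Pi$ of $G$ and every $\sB\in\{\Qp,\hO,\BJ\}$,
\[
 \JL_{\sB}(\Pi)\in D^{[0,2(n-1)]}(\Rep_E^\square(D^\times)).
\]
\end{theorem}

\begin{proof}
Put $K=\mathrm{GL}_n(\mathcal O_F)$ and $\cG=\cF_\Pi\sot\sB$. The period map
$\cM/K\to X$ has sections locally on $|X|$ (\cite[\S23]{GH},
\cite[Lemma~6.1.4]{SW}). So the connected affinoid opens $U$ over which it has
a section form a basis of $|X|$. Fix such a $U$. Since $\cM\to\cM/K$ is
pro-finite-\'etale, the map $\tU\to X$ lifts to $\cM$. This trivializes the
torsor, so $\cF_\Pi|_{\tU}\cong\underline\Pi$.

For $W$ quasi-compact and quasi-separated, a continuous map $|W|\to\Pi$ factors
through the profinite set $\pi_0|W|$. Hence
$\underline\Pi=\varinjlim_m\underline{V_m}$ by \eqref{eq:LB}. By
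Corollary~\ref{cor:ind}, the complex $R\Gamma_{\proet}(U,\cG)$ is solid, and
\[
 H^b_{\proet}(U\times Z,\cG)=0\qquad(b>n-1).
\]
A finite cover of $X$ by such opens shows that $\JL_{\sB}(\Pi)$ is solid.

Fix $Z$, and let $\mathcal H^b$ be the sheaf on $|X|$ associated with
$U\mapsto H^b_{\proet}(U\times Z,\cG)$. It vanishes for $b>n-1$. The space
$|X|$ is spectral of Krull dimension $n-1$, so its cohomological dimension is
at most $n-1$ (\cite{Sche}, \cite[Tag~0A3G]{Stacks}; this fact is used in the
same way in \cite{JLH}). The Leray spectral sequence
\[
 H^a(|X|,\mathcal H^b)\Longrightarrow H^{a+b}_{\proet}(X\times Z,\cG)
\]
is thus concentrated in $0\leq a,b\leq n-1$. Since $Z$ was arbitrary, the solid
complex $\JL_{\sB}(\Pi)$ lies in $D^{[0,2(n-1)]}$. This is the assertion,
because amplitude is tested after forgetting the actions of $E$ and $D^\times$.
\end{proof}

\phantomsection
\end{document}
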